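\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\bR{\mathbf{R}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ep{\epsilon}
\newcommand\Gm{\mathbb{G}_m}
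\newcommand\Gr{\textup{Gr}}
\newcommand\ch{\textup{ch}}
\newcommand\ev{\textup{ev}}
\newcommand\pt{\textup{pt}}
\newcommand\Hom{\textup{Hom}}
\newcommand\Ext{\textup{Ext}}
\newcommand\Hilb{\textup{Hilb}}
\newcommand\rk{\textup{rk}\,}
\newcommand\surj{\twoheadrightarrow}
\newcommand{\cohog}[2]{\textup{H}^{#1}({#2})}
\newcommand{\eqcoh}[2]{\textup{H}^{#1}_{\Gm}({#2})}

\begin{document}

\title{A Hecke operator on the compactified Jacobian of $x^q=y^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H40; Secondary 14D20, 14F43}
\keywords{Compactified Jacobians; perverse filtration; Hecke correspondences}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the main theorems of Oblomkov and Yun on the compactified Jacobian $J_{q/p}$ of the rational curve $x^q=y^p$. These are the presentation of its equivariant cohomology ring, the multiplicativity of its perverse filtration, and the comparison of the associated graded ring with the functions on a space of maps from $\PP^1$ to the curve. The Cherednik algebra in the original proof is replaced by one Hecke operator. On smooth Jacobians this operator is the cohomological degree, and at the torus fixed points of $J_{q/p}$ it is a difference operator whose leading term is the Euler vector field. The same computation gives the sharper comparison that Oblomkov and Yun conjectured.
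\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix coprime integers $p,q\ge2$. (If one of them is $1$, the variety studied below is a point.) Let $C=C_{q/p}$ be the projective curve obtained from $\textup{Spec}\,\CC[t^p,t^q]$ by adding one smooth point $\infty$, and put $x=t^p$, $y=t^q$. Its arithmetic genus is $\delta=(p-1)(q-1)/2$. Its compactified Jacobian $J=J_{q/p}$ is the moduli space of rank one torsion-free sheaves of Euler characteristic $1-\delta$, trivialized at $\infty$. All cohomology has rational coefficients.

Oblomkov and Yun determined the cohomology ring of $J$ and its perverse filtration \cite[Theorems 1.1.2, 1.1.3, 1.1.5 and 1.1.8]{OY}. We reprove these four theorems, the last two in a sharper form, without using any result of \cite{OY} or of its predecessor \cite{OY16}.

\subsubsection{Generators and relations}
Let $\cE$ be the direct image of the universal sheaf under $\textup{id}\times x:J\times C\to J\times\PP^1$. It is a vector bundle of rank $p$. Put
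\[
\kappa_i=\int_{\PP^1}c_i(\cE)\in\cohog{2i-2}{J}.
\]
These are the classes called $e_i$ in \cite[Theorem 1.1.2]{OY}.

\begin{theorem}\label{th:gen}
The classes $\kappa_2,\dots,\kappa_p$ generate the $\QQ$-algebra $\cohog{*}{J}$.
\end{theorem}

The torus $\Gm$ acts on $C$ and $J$ by scaling $t$. Let $\ep\in\eqcoh{2}{\pt}$ be the weight of the function $t$. Take variables $e_2,\dots,e_p,f_2,\dots,f_q$, with $e_i$ and $f_i$ of degree $2i-2$, and set\footnote{We follow \cite[\S4.1]{OY}. The factor $\ep$ in the second terms is missing from the statement of \cite[Theorem 1.1.3]{OY}.}
\[
A(z)=z^p+\tfrac{pq(p-1)}{2}\ep z^{p-1}+\sum_{i=2}^p p\ep e_iz^{p-i},\qquad
B(z)=z^q+\tfrac{pq(q-1)}{2}\ep z^{q-1}+\sum_{i=2}^q q\ep f_iz^{q-i}.
\]

\begin{theorem}\label{th:pres}
Let $I$ be the ideal generated by the coefficients of the powers of $z$ in
\begin{equation}\label{rel}
\prod_{j=0}^{q-1}A(z+jp\ep)-\prod_{i=0}^{p-1}B(z+iq\ep),
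\end{equation}
and let $I^{sat}$ be its $\ep$-saturation. Then, as graded rings,
\[
\eqcoh{*}{J}\cong\QQ[\ep,e_2,\dots,e_p,f_2,\dots,f_q]/I^{sat}.
\]
\end{theorem}

\subsubsection{The perverse filtration}
Let $P_{\le j}\cohog{*}{J}$ be the perverse filtration of Maulik and Yun \cite{MY}, whose definition we recall in Section~\ref{ss:perv}.

\begin{theorem}\label{th:mult}
The space $P_{\le j}\cohog{*}{J}$ is spanned by the monomials $\kappa_{k_1}\cdots\kappa_{k_r}$ with $2\le k_1,\dots,k_r\le p$ and $k_1+\dots+k_r\le j$. In particular $P_{\le j}\cup P_{\le j'}\subset P_{\le j+j'}$.
\end{theorem}

\subsubsection{The ring $\cO_{q/p}$}
Put
\[
A_0(z)=z^p+\sum_{i=2}^p pe_iz^{p-i},\qquad B_0(z)=z^q+\sum_{i=2}^q qf_iz^{q-i},
\]
and let $\cO_{q/p}$ be the quotient of $\QQ[e_2,\dots,e_p,f_2,\dots,f_q]$ by the coefficients of $A_0^q-B_0^p$. This is the coordinate ring of the space of rigidified maps $\PP^1\to C$, such a map being $z\mapsto(A_0(z),B_0(z))$. We give $e_i$ and $f_i$ \emph{weight} $i$ and write $\cO_{q/p}[j]$ for the part of weight $j$. Let $\fm$ be the maximal ideal, with $\fm^r=\cO_{q/p}$ for $r\le0$.

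\begin{theorem}\label{th:main}
Define a multiplicative increasing filtration by $F_{\le i}\cO_{q/p}[j]=\fm^{j-i}\cap\cO_{q/p}[j]$.
\begin{enumerate}
\item There is a canonical isomorphism of bigraded rings, with components
\[
\Gr^P_j\cohog{2i}{J}\cong\Gr^F_i\cO_{q/p}[j]=\Gr^{j-i}_{\fm}\cO_{q/p}[j].
\]
\item For every $i$ we have $\dim\cohog{2i}{J}=\dim\Gr^{\delta-i}_{\fm}\cO_{q/p}$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1.8]{OY} the filtration $F$ is defined through the cohomological degree. That theorem gives the isomorphism with $\Gr^F$ and the inclusion $F_{\le i}\cO_{q/p}[j]\supset\fm^{j-i}\cap\cO_{q/p}[j]$, and says that equality is equivalent to (2). Our proof uses the same filtration and shows that both the equality and (2) hold. So Theorem~\ref{th:main} contains that theorem together with \cite[Conjecture 1.1.7]{OY}.

\subsection{The method}
Let $X$ be a smooth curve with a point $\infty$. Pull a class on its Jacobian back along $(N,s)\mapsto N(\infty-s)$, multiply by the first Chern class of the Poincar\'e bundle, and integrate over $s\in X$. The result is $-j$ times the class, where $j$ is its degree. If pairs $(N,s)$ are replaced by length one quotients of $N$, this operation makes sense for singular curves too. Call its negative $h$.

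By the support theorem, the eigenvalues of $h$ on $\cohog{*}{J}$ measure perversity. By localization, $h$ is the difference operator \eqref{D}, whose eigenvalues measure polynomial degree in Chern roots. Comparing these two descriptions proves Theorems~\ref{th:mult} and~\ref{th:main} once the generators and relations are known. The generators come from a diagonal argument on a rational surface, and the relations from a count of fixed points.

Besides standard facts on moduli of sheaves, intersection theory and torus actions, we use only the decomposition, relative hard Lefschetz and support theorems. The support theorem is already used in \cite{MY} to show that $P$ is well defined.

\subsection{Relation with earlier work}
Oblomkov and Yun compare $P$ with a filtration by Chern classes by passing to the affine flag variety and invoking the rational Cherednik algebra action constructed in \cite{OY16}. Maulik, Shen and Yin later proved multiplicativity for all integral locally planar curves, using Arinkin's Fourier transform \cite{MSY1}. In \cite[\S6]{MSY2} they prove a strengthening of \cite[Conjecture 1.1.7]{OY} by deformation quantization. See also Ma \cite[\S7.7]{Ma} for an approach through cuspidal $D$-modules and the rational shuffle theorem. We therefore claim a simpler proof, not new statements.

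Our treatment of $P$ is closest to that of Hausel, Mellit, Minets and Schiffmann \cite{HMMS}. The idea that Hecke operators can detect both perversity and Chern degree is theirs. They extract an $\mathfrak{sl}_2$-triple from an action of a $W$-algebra by several degenerations. We need only one operator, playing the role of the Cartan element, and no commutation relations. Splitting a direct image by an endomorphism that acts by scalars on its perverse cohomology sheaves is also a known device; see \cite[\S\S1.2, 1.4]{MSY2}. Related gradings on the cohomology of compactified Jacobians are due to Rennemo \cite{Ren} and Yuan \cite{Yuan}. Zhao \cite{Zhao} uses length one quotients, along with a separate multiplicativity theorem, for sheaves on del Pezzo surfaces. Garner and Kivinen \cite{GK} study Hecke operators on the Hilbert schemes of $x^q=y^p$ by localization.

The diagonal argument goes back to Ellingsrud--Str{\o}mme \cite{ES}, Beauville \cite{B95} and Markman \cite{Mark}. It is applied in \cite{OY} to Higgs bundles on an orbifold line. Working on a surface removes the stacks, the Brauer class and the mixed Hodge theory, and supplies a compactification that the argument needs (Remark~\ref{r:compact}). Section~\ref{s:rel} follows the idea of \cite[\S4.2]{OY}, and the two counts used there are from \cite{B99,FGS}. We do not treat the analogues for the affine flag variety found in \cite{OY}.

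\section{A deformation of $C_{q/p}$ and $J_{q/p}$}

\subsection{The family of curves}
Let $\Gamma\subset\ZZ_{\ge0}$ be the monoid generated by $p$ and $q$. It has $\delta$ gaps, all less than $pq$. Let $\cB$ be the affine space of polynomials
\[
g=y^p-x^q+\sum_{pi+qj<pq}b_{ij}x^iy^j,
\]
so that $\dim\cB=pq-\delta=\delta+p+q-1$. Put $x=z_1/z_0^p$ and $y=z_2/z_0^q$ on the weighted projective plane $\PP(1,p,q)$, and let $C_g$ be the curve of degree $pq$ defined by $g$. It meets the line $z_0=0$ only at the smooth point $\infty=[0:1:1]$, and does so transversally. Every component of $C_g$ meets this line, so $C_g$ is integral. We obtain a family $\cC\to\cB$ of integral locally planar curves of arithmetic genus $\delta$, with a section $\infty$ along which $x$ and $y$ have poles of orders $p$ and $q$.

Let $\pi:\cJ\to\cB$ be the relative compactified Jacobian. It is projective, with irreducible fibers of dimension $\delta$ \cite{AIK,AK}. Let $\cF$ be the universal sheaf on $\cJ\times_{\cB}\cC$, trivialized along $\infty$. Its direct image under $x$ extends $\cE$ to $\cJ\times\PP^1$. All these objects are $\Gm$-equivariant, and the action contracts $\cB$ to its origin $0$, over which the fibers are $C$ and $J$.

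\subsection{The total space $\cJ$}
\subsubsection{Sheaves on a surface}
Let $S$ be obtained from $\PP(1,p,q)$ by resolving its two singular points and blowing up $\infty$. We identify $C_g$ with its strict transform. It meets $\partial S=S-\AA^2$ transversally at one point, which lies on the exceptional curve $E$ over $\infty$. The linear system $|C|$ on $S$ consists of the forms of degree $pq$ that vanish at $\infty$, namely $c(y^p-x^q)+\sum b_{ij}x^iy^j$. Thus $\cB$ is its open subset $c\ne0$. We have $C^2=pq-1$, and $K_S\cdot C=-p-q$ by adjunction.

Choose a polarization, and let $\cM$ be the moduli space of semistable one-dimensional sheaves on $S$ with $c_1=[C]$ and $\chi=1$. Since $\chi=1$, these sheaves are stable, and $\cM$ is a projective scheme with a universal sheaf \cite[Theorems 4.3.4, 4.6.5]{HL}. Let $\cG$ be its twist by $\cO_S(-\delta E)$. For $m\in\cM$ the sheaf $\cG_m$ is pure and has $\chi=1-\delta$. The Fitting support gives a morphism $\cM\to|C|$. A pure sheaf with Fitting support $C_g$ is the same as a rank one torsion-free sheaf on $C_g$, and is automatically stable. Hence $m\mapsto\cG_m$ identifies the preimage of $\cB$, an open subscheme of $\cM$, with $\cJ$.

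\begin{lemma}\label{l:ext}
Let $m\in\cM$ and $N\in\cJ$. Then $\Ext^2_S(\cG_m,N)=0$, and $\Hom_S(\cG_m,N)\ne0$ if and only if $m=N$.
\end{lemma}
\begin{proof}
The first group is dual to $\Hom_S(N,\cG_m\otimes K_S)$. Suppose one of the two groups is nonzero. By purity, the Fitting support of $\cG_m$ contains the integral curve $C_g$ that supports $N$. It has the same class, so it equals $C_g$. A nonzero map between rank one torsion-free sheaves on $C_g$ is injective. So it cannot lower $\chi$, and it is an isomorphism if it preserves $\chi$. Now use $\chi(\cG_m)=\chi(N)>\chi(\cG_m\otimes K_S)$.
\end{proof}

In particular $\Ext^2_S(N,N)=0$, so $\cJ$ is smooth of dimension $n:=C^2+1=pq$.

\subsubsection{Fixed points}\label{sss:fixed}
The smooth locus of $C$ is an affine line, so the trivialization of $N\in J$ at $\infty$ extends uniquely over it. This embeds $\cohog{0}{C-\{\infty\},N}$ in $\CC[t^{\pm1}]$, and $N$ is fixed by $\Gm$ exactly when the image is spanned by monomials. Recording their exponents identifies the fixed points with
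\[
\Sigma=\{\sigma\subset\ZZ\ :\ \sigma+\Gamma\subset\sigma,\ \ \#(\sigma\setminus\Gamma)=\#(\Gamma\setminus\sigma)<\infty\}.
\]
Write $\sigma\setminus(\sigma+p)=\{a_1,\dots,a_p\}$ and $\sigma\setminus(\sigma+q)=\{b_1,\dots,b_q\}$. We call the first set the \emph{$p$-basis} of $\sigma$. Comparing with $\Gamma$ in each residue class gives
\begin{equation}\label{sum}
\sum a_k=pq(p-1)/2,\qquad\sum b_k=pq(q-1)/2.
\end{equation}

A nonempty $\Gamma$-stable subset of $\ZZ$ that is bounded below has exactly one translate in $\Sigma$. Its preimage under $(i,j)\mapsto pi+qj$ is the region of $\ZZ^2$ above a staircase with period $(q,-p)$. Up to translation, such a staircase is a cyclic word in $q$ horizontal and $p$ vertical steps. As $p$ and $q$ are coprime, rotation acts freely on these words, and
\begin{equation}\label{count}
\#\Sigma=\frac1{p+q}\binom{p+q}{p}.
\end{equation}

\subsubsection{Cells}\label{sss:cells}
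The smooth quasi-projective variety $\cJ$ has finitely many fixed points, and every point flows to one of them because $\pi$ is proper. So the Bia{\l}ynicki-Birula cells pave $\cJ$ by affine spaces, the classes of their closures span $\cohog{*}{\cJ}$, and restriction $\cohog{*}{\cJ}\to\cohog{*}{J}$ is an isomorphism (see \cite[\S1]{HRV}). We identify these two rings, and likewise their equivariant versions. There is no odd cohomology, so $\eqcoh{*}{J}$ is free over $\QQ[\ep]$ and reduces to $\cohog{*}{J}$ modulo $\ep$. By localization,
\[
V:=\eqcoh{*}{J}/(\ep-1)
\]
is the ring of $\QQ$-valued functions on $\Sigma$. Each $\eqcoh{2i}{J}$ injects into $V$. Call its image $F_{\le i}V$. Then $\Gr^F_iV=\cohog{2i}{J}$.

\subsection{The support theorem}\label{ss:perv}
The perverse filtration can be computed in any family that satisfies conditions (A1)--(A4) of \cite[\S2]{MY}. We have already seen that our curves are integral and locally planar, and that there is a section through smooth points. Here are the other two conditions. The proof of the second is the classical adjoint argument, as in \cite{DH}.

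\begin{lemma}\label{l:reg}
\begin{enumerate}
\item The relative Hilbert schemes $\Hilb^k(\cC/\cB)$ are smooth.
\item The curves with $\delta$-invariant $d$ form a locus of codimension at least $d$ in $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $k$, $\Hilb^k(\cC/\cB)$ is a projective bundle over $\cJ$ \cite[Theorem 8.4]{AK}. Near the disjoint union of a subscheme and a smooth point, $\Hilb^{k+1}$ is \'etale locally $\Hilb^k\times\AA^1$. Apply descending induction.

(2) Let $Z$ be a component of this locus. After shrinking $Z$, it is smooth and its curves have a simultaneous normalization. Let $\dot g$ be a tangent vector to $Z$ at $g$, and let $X$ be the normalization of $C_g$. Differentiating $g(x,y)=0$ gives $\dot g+g_x\dot x+g_y\dot y=0$ locally on $X-\{\infty\}$, with $\dot x$ and $\dot y$ regular. Hence the form $\dot g\,dx/g_y=\dot x\,dy-\dot y\,dx$ is regular on $X-\{\infty\}$.

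The form $dx/g_y$ generates the dualizing sheaf of $C_g$ away from $\infty$, so it vanishes to order $2\delta-2$ at $\infty$. There $\dot g$ has a pole of order at most $pq-1$. Thus the tangent space of $Z$ embeds in $\cohog{0}{X,\omega_X((p+q)\infty)}$, which has dimension $\delta-d+p+q-1=\dim\cB-d$.
\end{proof}

Therefore $P_{\le j}\cohog{*}{J}$ is the image in $\cohog{*}{J}=(\bR\pi_*\QQ)_0$ of the stalk of ${}^{\mathfrak p}\tau_{\le j+\dim\cB}\bR\pi_*\QQ$, and the following theorem applies.

\begin{theorem}[{Ng\^o \cite[Th\'eor\`eme 7.2.1]{Ngo}, see \cite[Theorem 2.4]{MY}}]\label{th:supp}
Every simple constituent of a perverse cohomology sheaf of $\bR\pi_*\QQ$ has support $\cB$.
\end{theorem}

\section{The ring $\cohog{*}{J_{q/p}}$: generators}

\subsection{The class of the diagonal}
We regard $\cF$ as a sheaf on $\cJ\times S$.

\begin{prop}\label{p:diag}
The K\"unneth components of $\ch(\cF)\in\cohog{*}{\cJ}\otimes\cohog{*}{S}$ generate $\cohog{*}{\cJ}$.
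\end{prop}
\begin{proof}
Let $T$ be the subalgebra they generate. Let $Y$ be a projective resolution of the closure of $\cJ$ in $\cM$ which is an isomorphism over $\cJ$. Form $\bR\underline{\Hom}(\cG,\cF)$ on $Y\times\cJ\times S$, and let $\cK$ be its derived direct image on $Y\times\cJ$. By Lemma~\ref{l:ext}, the derived fibers of $\cK$ lie in degrees $0$ and $1$. So $\cK$ is represented by a map of vector bundles $K^0\to K^1$. Riemann--Roch gives $\rk K^1-\rk K^0=C^2=n-1$.

By the same lemma, this map fails to be injective on fibers exactly along the graph $\Delta$ of the inclusion $\cJ\subset Y$. The graph is irreducible and has the expected codimension $n$. By the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}, $c_n(K^1-K^0)$ is a positive multiple of $[\Delta]$. On the other hand, Grothendieck--Riemann--Roch gives
\[
\ch(\cK)=\int_S\ch(\cG)^\vee\,\ch(\cF)\,\textup{td}(S)\in\cohog{*}{Y}\otimes T.
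\]
Hence $[\Delta]\in\cohog{*}{Y}\otimes T$. Since $Y$ is compact, every $\alpha\in\cohog{*}{Y}$ satisfies $\alpha|_{\cJ}=\int_Y\alpha\cup[\Delta]\in T$. Apply this to the closures in $Y$ of the cells of Section~\ref{sss:cells}.
\end{proof}

\begin{remark}\label{r:compact}
One factor has to be compact. The diagonal of $\cJ\times\cJ$ has class zero, because $2n>4\delta$. The proof of \cite[Theorem 3.1.4]{OY} computes the diagonal only in a noncompact product of this kind. At that point it needs a compactification carrying a family of sheaves, as in \cite{Mark}.
\end{remark}

\subsection{Proof of Theorem~\ref{th:gen}}\label{ss:gen}
Near $\cJ\times\partial S$, the sheaf $\cF$ is a line bundle on the divisor $\cJ\times_{\cB}\cC$. This divisor meets $\cJ\times\partial S$ transversally along the section $\infty$, where $\cF$ is trivialized. So $\cF$ has the same derived restriction to $\cJ\times\partial S$ as the pullback of $\cO_{\cC}$ from $\cB\times S$. Now $\cB$ is contractible, and the kernel of $\cohog{*}{S}\to\cohog{*}{\partial S}$ is spanned by the class of a point, since $S-\partial S=\AA^2$. It follows that
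\[
\ch(\cF)=1\otimes\ch(\cO_C)+\gamma\otimes[\pt]
\]
for some $\gamma\in\cohog{*}{\cJ}$. By Proposition~\ref{p:diag}, the homogeneous components of $\gamma$ generate $\cohog{*}{\cJ}$. By Grothendieck--Riemann--Roch, $\gamma$ differs by a constant from the Chern character of the derived direct image of $\cF$ on $\cJ$. This is also the derived direct image of $\cE$.

The bundle $\cE_\infty=\cE|_{J\times\{\infty\}}=\cF/\cF(-p\infty)$ is an iterated extension of trivial line bundles. Hence $c_i(\cE)=\kappa_i\otimes[\pt]$ for $i\ge1$. Any product of two such classes vanishes, so Newton's identities give
\[
\ch(\cE)=p+\sum_{i=1}^p\frac{(-1)^{i-1}}{(i-1)!}\,\kappa_i\otimes[\pt].
\]
Pushing forward along $\PP^1$ shows that the components of $\gamma$ of positive degree are multiples of $\kappa_2,\dots,\kappa_p$. \qed

\section{The ring $\eqcoh{*}{J_{q/p}}$: relations}\label{s:rel}

\subsection{Equivariant generators}\label{ss:eqgen}
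By Section~\ref{ss:gen}, the ordinary Chern classes of $\cE_0=\cE|_{J\times\{0\}}$ vanish in positive degree. So we may define $e_i\in\eqcoh{2i-2}{J}$ by $c_i^{\Gm}(\cE_0)=p\ep e_i$. Localization on $\PP^1$ gives
\[
\int_{\PP^1}c_i^{\Gm}(\cE)=-e_i+c_i^{\Gm}(\cE_\infty)/(p\ep).
\]
The last term lies in $\QQ\ep^{i-1}$, because $\cE_\infty$ is filtered by characters of $\Gm$. Thus $e_i$ lifts $-\kappa_i$ for $i\ge2$. By Theorem~\ref{th:gen} and induction on the degree, $\ep,e_2,\dots,e_p$ generate $\eqcoh{*}{J}$. Define classes $f_i$ in the same way, with $y$ in place of $x$.

The fiber of $\cE_0$ at $\sigma\in\Sigma$ has basis $t^{a_1},\dots,t^{a_p}$. In view of \eqref{sum}, the polynomials $A$ and $B$ restrict at $\sigma$ to $\prod(z+a_k\ep)$ and $\prod(z+b_k\ep)$. Both products in \eqref{rel} then restrict to the product of $z+c\ep$ over $c\in\sigma\setminus(\sigma+pq)$. So \eqref{rel} vanishes at all fixed points. As $\eqcoh{*}{J}$ has no $\ep$-torsion, we obtain a surjection
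\begin{equation}\label{surj}
R:=\QQ[\ep,e_2,\dots,e_p,f_2,\dots,f_q]/I^{sat}\surj\eqcoh{*}{J}.
\end{equation}

\subsection{Counting dimensions}

\begin{lemma}[see {\cite[Section G]{FGS}}]\label{l:O}
The algebra $\cO_{q/p}$ is generated by $e_2,\dots,e_p$ and has dimension $\#\Sigma$.
\end{lemma}
\begin{proof}
The identity $B_0=z^q(A_0/z^p)^{q/p}$ of Laurent series in $z^{-1}$ expresses the $f_i$ through the $e_i$. Taking logarithmic derivatives shows that, over any $\QQ$-algebra, $A_0^q=B_0^p$ is equivalent to $qA_0'B_0=pA_0B_0'$. These are $p+q-2$ equations, of weights $2,\dots,p+q-1$, in as many variables. At a complex solution, $A_0$ is the $p$-th power of a linear polynomial, by coprimality. It has no term $z^{p-1}$, so $A_0=z^p$ and $B_0=z^q$. The equations therefore form a regular sequence, and the dimension is $(p+q-1)!/(p!\,q!)$. This agrees with \eqref{count}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:pres}}
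Put $R_1=R/(\ep-1)$. In $R_1$ and in $V$, let $C_{\le j}$ be the span of the monomials in the $e_i$ and $f_i$ of weight at most $j$. We call this the \emph{Chern filtration}. If we set $\ep=1$ and give $z$ weight $1$, the part of top weight in \eqref{rel} is $A_0^q-B_0^p$. So there are surjections $\cO_{q/p}\surj\Gr^CR_1\surj\Gr^CV$. By Lemma~\ref{l:O} the two ends have the same dimension. Hence $R_1=V$ and
\begin{equation}\label{GrC}
\Gr^C_jV=\cO_{q/p}[j].
\end{equation}
Since $R$ is graded and has no $\ep$-torsion, each of its homogeneous parts injects into $R_1$. Therefore \eqref{surj} is injective. \qed

\section{The Hecke operator and the filtrations}

\subsection{The operator $h$}
Let $\cH\to\cJ\times_{\cB}\cC$ be the scheme of rank one quotients of $\cF$. A point of $\cH$ is a sheaf $N\in\cJ$ on a curve $C_g$, together with a quotient $N\surj\CC_s$ supported at a point $s\in C_g$. Let $\cL$ be the universal quotient line bundle and $\xi=c_1(\cL)$. There are two proper equivariant maps over $\cB$,
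\[
u,v:\cH\to\cJ,\qquad u(N\surj\CC_s)=N,\qquad v(N\surj\CC_s)=\ker(N\to\CC_s)\otimes\cO(\infty).
\]

Let $W$ be the bundle of rank one quotients of $\cE$ over $\cJ\times\AA^1$, with its universal sequence $0\to\cE'\to\cE\to\cL\to0$. It is smooth of dimension $n+p$. A length one quotient of a $\CC[x,y]$-module is the same as a length one quotient over $\CC[x]$ whose kernel is stable under $y$. So the open part $\cH^\circ=\{s\ne\infty\}$ is the zero scheme in $W$ of the composition
\begin{equation}\label{section}
\cE'\xrightarrow{\ y\ }\cE\longrightarrow\cL,
\end{equation}
which is a section of a bundle of rank $p-1$.

\begin{lemma}\label{l:H}
The scheme $\cH$ has pure dimension $n+1$, and the section \eqref{section} is regular.
\end{lemma}
\begin{proof}
Where $s$ is a smooth point of $C_g$, the map $\cH\to\cJ\times_{\cB}\cC$ is an isomorphism, and $\cH$ is smooth of dimension $n+1$. Suppose that $C_g$ has $\delta$-invariant $d$ and that $s$ is one of its singular points. The stalk $N_s$ is isomorphic to a module lying between the local ring and its normalization, so it needs at most $d+1$ generators. Its length one quotients thus form a projective space of dimension at most $d$. By Lemma~\ref{l:reg}(2), these points of $\cH$ form a set of dimension at most $(\dim\cB-d)+\delta+d=n$. Hence $\cH^\circ$ has codimension $p-1$ in $W$, and both claims follow.
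\end{proof}

Using Poincar\'e duality on $\cJ$, define an operator of degree zero on $\cohog{*}{\cJ}=\cohog{*}{J}$ by
\[
h(\alpha)=-u_*\bigl((\xi\cup v^*\alpha)\cap[\cH]\bigr).
\]
The same formula defines a $\QQ[\ep]$-linear lift to $\eqcoh{*}{J}$. So $h$ acts on $V$, preserves $F_{\le i}V$, and induces the original operator on $\Gr^F_iV=\cohog{2i}{J}$.

\subsection{Computation on smooth curves}

\begin{prop}\label{p:P}
We have $(h-j)P_{\le j}\cohog{*}{J}\subset P_{\le j-1}\cohog{*}{J}$ for all $j$.
\end{prop}
\begin{proof}
Put $\rho=\pi u=\pi v$, and write $\DD$ for dualizing complexes. The operator $h$ is induced by the following endomorphism of $\bR\pi_*\QQ$, which we also call $h$:
\[
\bR\pi_*\QQ\xrightarrow{v^*}\bR\rho_*\QQ\xrightarrow{-\xi\cap[\cH]}\bR\rho_*\DD_{\cH}[-2n]\xrightarrow{u_*}\bR\pi_*\DD_{\cJ}[-2n]=\bR\pi_*\QQ.
\]
Over the dense open set $\cB^{sm}$ of smooth curves, $\pi$ and $u$ are smooth, so we may compute $h$ fiber by fiber.

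Let $X=C_g$ be smooth, with Jacobian $J_g$. The fiber of $\cH$ is $J_g\times X$, the map $u$ is the projection, and $v(N,s)=N(\infty-s)$. The bundle $\cL$ is the Poincar\'e bundle. It is trivial on $J_g\times\{\infty\}$ and has degree zero along $X$, so $\xi\in\cohog{1}{J_g}\otimes\cohog{1}{X}$. Hence $h(\alpha)=-\int_X\xi\cup v^*\alpha$ depends only on the component of $v^*\alpha$ in $\cohog{*}{J_g}\otimes\cohog{1}{X}$. Since $v^*$ is a ring homomorphism and the $\cohog{0}{X}$-component of $v^*\alpha$ is $\alpha\otimes1$, the operator $h$ is a derivation of $\cohog{*}{J_g}$.

Let $\iota:X\to J_g$ be the map $s\mapsto\cO(s-\infty)$, and let $\alpha\in\cohog{1}{J_g}$. Then $v^*\alpha=\alpha\otimes1-1\otimes\iota^*\alpha$. The class $(\iota\times\textup{id})^*\xi$ is the $\textup{H}^1\otimes\textup{H}^1$ component of the diagonal of $X\times X$. Therefore
\[
\iota^*h(\alpha)=\int_X(\iota\times\textup{id})^*\xi\cup(1\otimes\iota^*\alpha)=\iota^*\alpha,
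\]
and so $h(\alpha)=\alpha$. Being a derivation, $h$ acts by $j$ on $\cohog{j}{J_g}=\bigwedge^j\cohog{1}{J_g}$.

The perverse cohomology sheaf of $\bR\pi_*\QQ$ in degree $j+\dim\cB$ restricts on $\cB^{sm}$ to a shift of $\bR^j\pi_*\QQ$. So the image of $h-j$ on it is supported outside $\cB^{sm}$, and is zero by Theorem~\ref{th:supp}. Taking stalks at $0$ in the triangle of perverse truncations proves the proposition.
\end{proof}

\subsection{Computation at the fixed points}
Identify the polynomial ring $\Lambda=\QQ[e_2,\dots,e_p]$ with the ring of symmetric polynomial functions on the hyperplane $a_1+\dots+a_p=pq(p-1)/2$, so that $pe_i$ is the $i$-th elementary symmetric function. The natural surjection $\ev:\Lambda\to V$ is then evaluation at the $p$-bases.

Let $C_{\le j}\Lambda$ be spanned by the monomials $e_{k_1}\cdots e_{k_r}$ with $k_1+\dots+k_r\le j$. It consists of the functions of degree at most $j$ in $a$. Let $F_{\le i}\Lambda$ be spanned by the monomials with $k_1+\dots+k_r-r\le i$. Then
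\begin{equation}\label{ev}
\ev(F_{\le i}\Lambda)=F_{\le i}V,\qquad \ev(C_{\le j}\Lambda)=C_{\le j}V.
\end{equation}
The first equality holds by Section~\ref{ss:eqgen}. The second holds because the $e_i$ generate $\Gr^CV$, by \eqref{GrC} and Lemma~\ref{l:O}.

For $\phi\in\Lambda$ put
\begin{equation}\label{D}
D\phi(a)=\frac1p\sum_{k=1}^p a_k\,w_k(a)\,\phi(a^{(k)}),\qquad w_k(a)=\prod_{l\ne k}\frac{a_k-a_l-q}{a_k-a_l},
\end{equation}
where $a^{(k)}$ is obtained from $a$ by adding $p$ to the $k$-th entry and then subtracting $1$ from every entry.

\begin{prop}\label{p:loc}
For $\phi\in\Lambda$ and $\sigma\in\Sigma$ with $p$-basis $a$, the value of $h(\ev\,\phi)$ at $\sigma$ is $D\phi(a)$.
\end{prop}
\begin{proof}
Set $\ep=1$. The fixed points $\zeta$ of $\cH$ are finite in number, and the localization theorem gives $[\cH]=\sum m_\zeta[\zeta]$ with $m_\zeta\in\QQ$. If $\tau_\sigma$ is the product of the tangent weights of $\cJ$ at $\sigma$, the value we want is
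\[
-\sum_{u(\zeta)=\sigma}\tau_\sigma\, m_\zeta\,\xi(\zeta)\,\phi(v(\zeta)).
\]
The fixed point with $s=\infty$ contributes nothing, since $\cF$ is equivariantly trivial along $\infty$, so that $\xi(\zeta)=0$.

The fixed points of $W$ over $\sigma$ are $\zeta_1,\dots,\zeta_p$, where the quotient line at $\zeta_k$ is spanned by $t^{a_k}$. The point $\zeta_k$ lies in $\cH$ unless $a_k=a_l+q$ for some $l$, and in that case $w_k(a)=0$. Suppose $\zeta_k\in\cH$. Then $\xi(\zeta_k)=a_k$, and $v(\zeta_k)$ is the translate by $-1$ of $\sigma\setminus\{a_k\}$, whose $p$-basis is $a^{(k)}$.

It remains to find $m_{\zeta_k}$. The tangent weights of $W$ relative to $\cJ$ at $\zeta_k$ are $-p$, along $\AA^1$, and $a_k-a_l$ for $l\ne k$. Multiplication by $y$ raises weights by $q$, so \eqref{section} is an invariant section of a bundle with weights $a_k-a_l-q$ for $l\ne k$. By Lemma~\ref{l:H}, the class of $\cH^\circ$ in $W$ is the Euler class of this bundle. Restricting that class to $\zeta_k$ gives
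\[
m_{\zeta_k}\cdot\tau_\sigma\cdot(-p)\prod_{l\ne k}(a_k-a_l)=\prod_{l\ne k}(a_k-a_l-q).
\]
Thus $-\tau_\sigma m_{\zeta_k}=w_k(a)/p$, as required.
\end{proof}

\begin{lemma}\label{l:D}
\begin{enumerate}
\item The operator $D$ maps each $F_{\le i}\Lambda$ to itself. In particular it preserves $\Lambda$.
\item We have $(D-j)C_{\le j}\Lambda\subset C_{\le j-1}\Lambda$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\psi_r=\sum_l a_l^r$ and $s_m=\sum_k a_k^mw_k(a)$. The function $\psi_1$ is constant. By Newton's identities, $F_{\le i}\Lambda$ is also spanned by the products $\psi_{k_1}\cdots\psi_{k_r}$ with $k_1,\dots,k_r\ge1$ and $k_1+\dots+k_r-r\le i$. Partial fractions give
\[
1-q\sum_{m\ge0}\frac{s_m}{z^{m+1}}=\prod_l\frac{z-a_l-q}{z-a_l}=\exp\Bigl(-\sum_{r\ge1}\frac1{rz^r}\sum_l\bigl((a_l+q)^r-a_l^r\bigr)\Bigr).
\]
On our hyperplane the exponent begins with $-pq\,z^{-1}-\frac12p^2q^2z^{-2}$. For $r\ge2$ its coefficient of $z^{-r}$ lies in $F_{\le r-2}\Lambda$. Expanding the exponential, we find
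\begin{equation}\label{sm}
s_1=0,\qquad s_{m+1}\in F_{\le m}\Lambda\quad(m\ge0).
\end{equation}

We claim that for $\phi\in F_{\le i}\Lambda$ we can write $\phi(a^{(k)})=\sum_m\phi_m(a)\,a_k^m$, with $\phi_m\in F_{\le i-m}\Lambda$ independent of $k$. The claim is compatible with sums and products, so it is enough to check it for $\phi=\psi_{i+1}$. In that case
\[
\phi(a^{(k)})=\sum_l(a_l-1)^{i+1}+\bigl((a_k+p-1)^{i+1}-(a_k-1)^{i+1}\bigr).
\]
The first sum lies in $F_{\le i}\Lambda$ and the bracket is a polynomial of degree $i$ in $a_k$, which proves the claim. Now $D\phi=\frac1p\sum_m\phi_ms_{m+1}$ lies in $F_{\le i}\Lambda$ by \eqref{sm}.

(2) Since $s_1=0$, we have
\[
D\phi(a)=\frac1p\sum_ka_k\,w_k(a)\bigl(\phi(a^{(k)})-\phi(a)\bigr).
\]
Let $\phi$ have degree at most $j$, and let $\bar\phi$ be its part of degree $j$, a form on the linear hyperplane $\sum a_l=0$. Each $w_k$ is $1$ plus terms of negative degree. So $D\phi$ has degree at most $j$, and its part of degree $j$ is the derivative of $\bar\phi$ along the vector field
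\[
\frac1p\sum_ka_k\,(a^{(k)}-a)=a-\frac1p\Bigl(\sum_ka_k\Bigr)(1,\dots,1).
\]
On the linear hyperplane this is the Euler vector field, so the derivative is $j\bar\phi$.
\end{proof}

\begin{exam}
For $(p,q)=(3,4)$, the only diagonal entry of $h$ in the fixed point basis comes from $a=(3,4,5)$ and $a_k=3$. It equals $\frac13\cdot3\cdot5\cdot3=15$. This is the sum of the weights $0,2,3,4,6$ of $\cO_{4/3}$, as Lemma~\ref{l:D}(2) predicts.
\end{exam}

\subsection{Comparison of the filtrations}
By Lemma~\ref{l:D}(2), the operator $D$ is diagonalizable on $\Lambda$, and $C_{\le j}\Lambda$ is the sum of its eigenspaces with eigenvalue at most $j$. Proposition~\ref{p:loc} says that $h\circ\ev=\ev\circ D$. So $h$ is diagonalizable on $V$ and on $\cohog{*}{J}$. The sum of its eigenspaces with eigenvalue at most $j$ is $C_{\le j}V$ in the first case, by \eqref{ev}. It is $P_{\le j}\cohog{*}{J}$ in the second, by Proposition~\ref{p:P}.

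By Lemma~\ref{l:D}(1) and \eqref{ev}, we have surjections $F_{\le i}\Lambda\surj F_{\le i}V\surj\cohog{2i}{J}$ that commute with these operators. They remain surjective on each eigenspace, and so give surjections
\begin{equation}\label{key}
F_{\le i}\Lambda\cap C_{\le j}\Lambda\ \surj\ F_{\le i}V\cap C_{\le j}V\ \surj\ P_{\le j}\cohog{2i}{J}.
\end{equation}
The space on the left is spanned by the monomials $e_{k_1}\cdots e_{k_r}$ whose weight is at most $j$ and at most $i+r$.

\subsubsection{Proof of Theorem~\ref{th:mult}}
Under \eqref{key}, such a monomial goes to $(-1)^r\kappa_{k_1}\cdots\kappa_{k_r}$ if its weight is $i+r$, and to zero otherwise. \qed

\subsubsection{Proof of Theorem~\ref{th:main}}
(1) The second surjection in \eqref{key} says that $P$ is the filtration induced by $C$ on $\Gr^FV$. The filtrations $C$ and $F$ on $V$ are both multiplicative. Taking associated graded rings in the two orders and using \eqref{GrC}, we get a canonical isomorphism of bigraded rings
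\[
\Gr^P_j\cohog{2i}{J}=\Gr^C_j\Gr^F_iV\cong\Gr^F_i\Gr^C_jV=\Gr^F_i\cO_{q/p}[j].
\]
Here $F_{\le i}\cO_{q/p}[j]$ is the image of $F_{\le i}V\cap C_{\le j}V$. By the first surjection in \eqref{key}, it is spanned by the monomials $e_{k_1}\cdots e_{k_r}$ of weight $j$ with $r\ge j-i$. Since the $e_k$ generate $\cO_{q/p}$, these monomials span $\fm^{j-i}\cap\cO_{q/p}[j]$. So $F$ is the filtration in the statement.

(2) The decomposition and relative hard Lefschetz theorems for $\pi$ \cite[6.2.5, 6.2.10]{BBD} give the first isomorphism below, and part (1) gives the second:
\[
\Gr^P_j\cohog{2i}{J}\cong\Gr^P_{2\delta-j}\cohog{2(i+\delta-j)}{J}\cong\Gr^{\delta-i}_{\fm}\cO_{q/p}[2\delta-j].
\]
Summing over $j$ finishes the proof. \qed

\end{document}
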